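\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\reals{{\mathbb R}}
\def\sT{{\sf T}}
\def\sb{{\sf b}}
\def\normal{{\sf N}}
\def\Ber{{\sf Ber}}
\def\Var{{\sf Var}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\d{{\rm d}}
\def\hx{\widehat{x}}
\def\hX{\widehat{X}}
\def\tZ{\widetilde{Z}}
\def\mse{{\sf mse}}
\def\Mmmse{{\sf M\text{-}mmse}}
\def\Smmse{{\sf S\text{-}mmse}}
\def\MSEAMP{{\sf MSE_{AMP}}}
\newcommand\norm[1]{\lVert{#1}\rVert}

\title{Optimal Sparse PCA, One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

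\begin{document}
\maketitle

\begin{abstract}
Deshpande and Montanari showed that Approximate Message Passing (AMP)
attains the minimum mean squared error in the Bernoulli spiked Wigner
model when the density of the spike exceeds a critical value. We give
a direct, elementary proof. If the matrix is revealed row by row, most
rows barely move the posterior mean. This alone forces the posterior
to satisfy the fixed point equation of AMP. No free energy,
interpolation or side information is needed, and the argument works at
a single signal-to-noise ratio. A short derivation of the required
state evolution makes the proof self-contained.
\end{abstract}

\section{Introduction}

Let $x\in\{0,1\}^n$ have independent $\Ber(\eps)$ coordinates. Let $Z$
be a symmetric matrix, independent of $x$, with i.i.d.\ $\normal(0,1)$
entries on and above the diagonal. In the \emph{spiked Wigner} model
one observes
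\begin{align}
  Y_\lambda=\sqrt{\frac{\lambda}{n}}\,xx^\sT+Z \label{eq:model}
\end{align}
and tries to recover $X=xx^\sT$. An estimator $\hX(Y_\lambda)$ has error
\begin{align*}
  \mse(\hX,\lambda)=\frac1{n^2}\E\{\norm{\hX-X}_F^2\}.
\end{align*}
The smallest possible error, attained by $\E\{X|Y_\lambda\}$, is
denoted by $\Mmmse(\lambda,n)$.

Its limit is described by a scalar problem. Take independent
$X_0\sim\Ber(\eps)$ and $N\sim\normal(0,1)$. Write $\Smmse(y)$ for the
minimum mean squared error (MMSE) of $X_0$ given $\sqrt y\,X_0+N$, and
set
\begin{align*}
  S(y)=\eps-\Smmse(y)=\E\big\{\E\{X_0|\sqrt y\,X_0+N\}^2\big\}.
\end{align*}
We give a new proof of the main result of Deshpande and Montanari
\cite{DM}, on the AMP estimates $\hX^t$ recalled in
Section~\ref{sec:alg}.

\begin{theorem}\label{thm:intro}
For some $\eps_c\in(0,1)$, all $\eps>\eps_c$ and all $\lambda\ge0$, the
following limits exist and agree:
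\begin{align*}
  \lim_{t\to\infty}\lim_{n\to\infty}\mse(\hX^t,\lambda)
  =\lim_{n\to\infty}\Mmmse(\lambda,n).
\end{align*}
For $\lambda>0$ their value is $\eps^2-y_*^2/\lambda^2$, where $y_*$ is
the unique solution of $y=\lambda S(y)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} below gives the sharper form stated in
\cite{DM}, with the same threshold $\eps_*$ and almost sure
convergence. Its hypothesis is weaker: the fixed point need only be
unique at the given $\lambda$.
\end{remark}

\begin{remark}\label{rem:scope}
Theorem~2 of \cite{DM} includes the side assertion that
$\lim_n\Mmmse(\lambda,n)$ exists at every $\lambda$ even if
$\eps\le\eps_*$. The argument given there does not establish this. It
bounds an MMSE at signal-to-noise ratio $(n-1)\lambda/n$ from above by
the same MMSE at $\lambda$, whereas monotonicity gives the opposite
inequality. We do not prove that assertion in full either. For
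$\eps\le\eps_*$ we obtain it wherever the fixed point is unique and, in
the Appendix, for all $\lambda$ outside a countable set. We know of no
proof at the remaining values. The Wishart analogue, announced without
proof in \cite{DM}, is not treated here.
\end{remark}

\subsection*{Background and Motivation}

The known proofs reach the MMSE through the mutual information
$I(X;Y_\lambda)$, or equivalently the free energy. In \cite{DM} the
error of AMP is taken from a general state evolution theorem \cite{JM}.
It is then integrated over all $\lambda$ with the help of a potential
function, and compared with the entropy of $x$ through the I-MMSE
identity \cite{GSV}.

Later proofs find the limiting free energy and then differentiate it.
They use spatial coupling \cite{BDM}, the Aizenman--Sims--Starr scheme
\cite{LM}, adaptive interpolation \cite{BM}, or Hamilton--Jacobi
equations \cite{Mou}. The shortest we know, by El Alaoui and Krzakala
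\cite{EK}, combines two interpolations with concentration of measure
and the Laplace method. These works cover general priors and can choose
among several fixed points. To conclude that AMP is optimal, they still
need state evolution.

When there is only one fixed point, no choice has to be made and the
free energy can be dispensed with. The posterior mean of $x_1$ is a
bounded martingale in the number of rows revealed, so most of its
increments are small. Row $k$ is pure noise if $x_k=0$, and this gives
an exact formula, Eq.~\eqref{eq:key}, for the increment it causes. The
formula shows that the coordinates of $x$ decorrelate under the
posterior. Together with the Gaussian Poincar\'e inequality, it also
shows that row $k$ acts as a scalar Gaussian channel for $x_k$. The
fixed point equation follows by symmetry.

This argument fills Section~\ref{sec:post}. With state evolution quoted,
as in \cite{DM}, it is essentially the whole proof. We also derive the
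state evolution we need, so the only outside facts used are the law of
large numbers, the norm bound for Gaussian matrices, and the formula
for the derivative of the scalar MMSE.

\subsection*{Other related work}

Removing one variable is the cavity method. Lelarge and Miolane
\cite{LM} apply it to this model after adding side information to make
the overlap concentrate. Decorrelation by a telescoping argument goes
back to Montanari \cite{Mon08}. Closest in spirit is the work of Reeves
and Pfister \cite{RP} on compressed sensing, which obtains a fixed
point relation for the MMSE by adding measurements one at a time. Total
variation comparisons for cavity marginals appear in \cite{MRS}, with
overlap concentration as an input. What we have not found elsewhere is
the use of Eq.~\eqref{eq:key} to control both the correlations and the
law of the new row by one martingale increment.

The AMP algorithm for rank-one estimation is due to Rangan and Fletcher
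\cite{RF}. Our derivation of its state evolution specializes known
ideas: Gaussian conditioning \cite{Bol,BaM}, in the Gram--Schmidt form
of Li and Wei \cite{LW} and Reeves \cite{Ree}. It is short because the
Bayes-optimal iterates have orthogonal increments, a structure familiar
from incremental AMP \cite{Mon19}.

\subsection*{Organization}

Section~\ref{sec:alg} recalls the algorithm and states the precise
result. Section~\ref{sec:proof} proves it. The Appendix concerns only
Remark~\ref{rem:scope} and is not used elsewhere.

\section{Algorithm and main results}\label{sec:alg}

\subsection{Approximate Message Passing}

Put $A=Y_\lambda/\sqrt n$ and $x^0=\hx^{-1}=0$. For $t\ge0$, with
scalar functions acting on each coordinate, AMP computes
\begin{align*}
  \hx^t&=f_t(x^t), & \sb_t&=\frac1n\sum_{i=1}^nf_t'(x_i^t),\\
  x^{t+1}&=A\hx^t-\sb_t\hx^{t-1}, & \hX^t&=\hx^t(\hx^t)^\sT .
\end{align*}
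Here
\begin{align}
  f_t(u)=\frac{\eps\,e^{\sqrt\lambda u-\lambda\tau_t/2}}
  {1-\eps+\eps\,e^{\sqrt\lambda u-\lambda\tau_t/2}} \label{eq:ft}
\end{align}
is the posterior mean of $X_0$ given
$\sqrt\lambda\,\tau_tX_0+\sqrt{\tau_t}\,N=u$, with $\tau_t$ defined
below.\footnote{Thus $\hx^0=f_0(0)=(\eps,\dots,\eps)^\sT$, as the state
evolution in \cite{DM} requires. The value $\hx^0=0$ printed in the
algorithm there is inconsistent with the rule $\hx^t=f_t(x^t)$.}
Both $f_t$ and $f_t'$ are bounded and Lipschitz. We write
\begin{align*}
  \MSEAMP(\lambda,t)=\frac1{n^2}\norm{\hX^t-X}_F^2\in[0,1].
\end{align*}

\subsection{State evolution}

The parameters are given by
\begin{align}
  \tau_0=0,\qquad \tau_{t+1}=S(\lambda\tau_t). \label{eq:SE}
\end{align}
This is the recursion of \cite{DM}, whose second parameter equals
$\mu_t=\sqrt\lambda\,\tau_t$ by the tower property. The function $S$ is
continuous, $S(0)=\eps^2$ and $S\le\eps$. For $y>0$ we have \cite{GWSV}
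\begin{align}
  S'(y)=\E\big\{\Var(X_0|\sqrt y\,X_0+N)^2\big\}. \label{eq:deriv}
\end{align}
Hence, if $\lambda>0$ and $\eps\in(0,1)$, the sequence $\tau_t$
increases strictly to a solution of
\begin{align}
  \tau=S(\lambda\tau). \label{eq:fix}
\end{align}

\subsection{Main Result}

\begin{definition}
Let $\eps_*$ be the infimum of those $\eps_0>0$ for which
$y=\lambda S(y)$ has exactly one solution in $[0,\infty)$ whenever
$\eps>\eps_0$ and $\lambda>0$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that Eq.~\eqref{eq:fix} has only one solution $\tau_*$ in
$[0,1]$. Then
\begin{align*}
  \lim_{n\to\infty}\Mmmse(\lambda,n)&=\eps^2-\tau_*^2,\\
  \lim_{t\to\infty}\lim_{n\to\infty}\MSEAMP(\lambda,t)&=\eps^2-\tau_*^2,
\end{align*}
the second limit holding almost surely and in $L^1$. If $\eps>\eps_*$,
the hypothesis holds for every $\lambda\ge0$, with $\tau_*=y_*/\lambda$
when $\lambda>0$. Moreover, $\eps_*\le1/2$.
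\end{theorem}

Theorem~\ref{thm:intro} follows, for any $\eps_c\in(0,1)$ with
$\eps_c\ge\eps_*$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $\lambda=0$ or $\eps=1$, then $Y_\lambda$ is independent of $x$,
$f_t\equiv\eps$ and $\tau_*=\eps^2$. Both errors then tend to
$\eps^2-\eps^4$. From now on let $\lambda>0$ and $\eps\in(0,1)$. We
compute the two errors separately, and neither computation uses the
other.

\begin{proposition}\label{prop:amp}
For each $t\ge0$, almost surely,
$\lim_n\MSEAMP(\lambda,t)=\eps^2-\tau_{t+1}^2$.
\end{proposition}

\begin{proposition}\label{prop:post}
If $\tau_*$ is the only solution of Eq.~\eqref{eq:fix} in $[0,1]$, then
$\lim_n\Mmmse(\lambda,n)=\eps^2-\tau_*^2$.
\end{proposition}

Since $\tau_t\to\tau_*$ and $\MSEAMP$ is bounded, these give both limits
in the theorem. The claim for $\eps>\eps_*$ is the substitution
$y=\lambda\tau$.

Finally, let $\eps>1/2$. A Bernoulli variable has variance at most
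$1/4$. Also $\Smmse(y)\le1/y$, as one sees by dividing the observation
by $\sqrt y$. So Eq.~\eqref{eq:deriv} gives
\begin{align*}
  yS'(y)\le\frac y4\,\Smmse(y)\le\frac14<\eps^2\le S(y).
\end{align*}
Thus $S(y)/y$ decreases strictly from $\infty$ to $0$, and it takes the
value $1/\lambda$ exactly once. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:amp}}

We build vectors $\xi^t$ with i.i.d.\ coordinates and check that they
solve the AMP recursion up to a negligible error. Write $u\approx u'$
if $\norm{u-u'}/\sqrt n\to0$ almost surely.

We use the law of large numbers for variables with finite fourth
moment. We also use that a symmetric matrix with independent centered
Gaussian entries of variance at most $2$ has operator norm at most
$C\sqrt n$, except with probability $4e^{-n}$ \cite[Sec.~4.4]{Ver}. All
failure probabilities are summable in $n$, so it does not matter how
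instances of different sizes are coupled.

\emph{Step 1: a scalar martingale.}
Let $\sigma_t=\sqrt{\tau_{t+1}-\tau_t}>0$. Take i.i.d.\ standard normals
$N_0,N_1,\dots$, independent of $X_0$, and set
\begin{align*}
  U_t=\sqrt\lambda\,\tau_tX_0+\sum_{s<t}\sigma_sN_s,
  \qquad M_t=f_t(U_t),
\end{align*}
with $M_{-1}=0$. The increments $U_{s+1}-U_s$, $s<t$, are independent
given $X_0$. Their log-likelihood ratios add up to
$\sqrt\lambda\,U_t-\lambda\tau_t/2$. By Eq.~\eqref{eq:ft},
$M_t=\E\{X_0|U_0,\dots,U_t\}$. Therefore
\begin{align}
  \E\{X_0M_t\}=\E\{M_t^2\}=\tau_{t+1}, \label{eq:moments}
\end{align}
and the increments $M_t-M_{t-1}$, $t\ge0$, are orthogonal with second
moments $\sigma_t^2$. Put $\beta_t=\E\{f_t'(U_t)\}$. Gaussian
integration by parts gives
\begin{align}
  \E\{N_sM_t\}=\sigma_s\beta_t\,{\bf 1}\{s<t\}. \label{eq:stein}
\end{align}

\emph{Step 2: Gaussian vectors from the noise.}
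Add to $Z$ an independent diagonal matrix $D$ with i.i.d.\
$\normal(0,1)$ entries. Then $\tZ=Z+D$ has the law of the Gaussian
orthogonal ensemble (GOE), which is the same in every orthonormal
basis. Given vectors $g^0,\dots,g^{t-1}$, define
\begin{align*}
  \xi^t=\sqrt\lambda\,\tau_tx+\sum_{s<t}\sigma_sg^s,
  \qquad w^t=f_t(\xi^t),
\end{align*}
and $d^t=w^t-w^{t-1}$, with $w^{-1}=0$. Let $e_0,\dots,e_t$ be the
Gram--Schmidt orthonormalization of $d^0,\dots,d^t$. (If $d^t$ lies in
the span of $e_0,\dots,e_{t-1}$, use instead the first coordinate
vector that does not.) Let $P_t$ be the projection onto the span of
$e_0,\dots,e_t$. With a fresh $h^t\sim\normal(0,I_n)$, put
\begin{align*}
  g^t=(I-P_t)\tZ e_t+P_th^t .
\end{align*}

Let $\cH_t$ be generated by $x$ and $(\tZ e_s,h^s)_{s<t}$. It determines
$e_0,\dots,e_t$ and $g^0,\dots,g^{t-1}$. By induction, the compression
of $\tZ$ to $\{e_0,\dots,e_{t-1}\}^\perp$ is GOE given $\cH_t$. Indeed,
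write it in an orthonormal basis that starts with $e_t$. Learning
$\tZ e_t$ reveals the first row and column, which are independent of the
remaining block.

That first column consists of $\<e_t,\tZ e_t\>\sim\normal(0,2)$ and of
$(I-P_t)\tZ e_t$, a standard Gaussian vector in the range of $I-P_t$.
Hence $g^t\sim\normal(0,I_n)$ given $\cH_t$. It follows that the
coordinates of $(x,g^0,\dots,g^t)$ are i.i.d.\ copies of
$(X_0,N_0,\dots,N_t)$.

For $s<t$, the symmetry of $\tZ$ gives $\<e_s,\tZ e_t\>=\<g^s,e_t\>$. The
vectors $P_th^t$ and $\<e_t,\tZ e_t\>e_t$ have squared norms distributed
as $\chi^2_{t+1}$ and $2\chi^2_1$, so both are $\approx0$. Thus
\begin{align}
  \tZ e_t\approx g^t+\sum_{s<t}\<g^s,e_t\>\,e_s. \label{eq:column}
\end{align}

\emph{Step 3: the recursion.}
By Step~1 and the law of large numbers,
$\<d^s,d^t\>/n\to\sigma_t^2\,{\bf 1}\{s=t\}$. Hence
$d^t\approx\sigma_t\sqrt n\,e_t$. Multiply Eq.~\eqref{eq:column} by
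$\sigma_t$, and use the norm bound and the law of large numbers:
\begin{align*}
  \frac{\tZ d^t}{\sqrt n}\approx\sigma_tg^t
  +\sum_{s<t}\frac{\E\{N_s(M_t-M_{t-1})\}}{\sigma_s}\,d^s .
\end{align*}
Sum these relations over the times $0,\dots,t$. By
Eq.~\eqref{eq:stein}, the coefficient of each $d^s$ with $s<t$
telescopes to $\beta_t$, so
\begin{align*}
  \frac{\tZ w^t}{\sqrt n}\approx\sum_{s\le t}\sigma_sg^s+\beta_tw^{t-1}.
\end{align*}
We may replace $\tZ$ by $Z$, since
$\norm{Dw^t}\le\norm{D}_F=O(\sqrt n)$. The spike contributes
$\sqrt\lambda\,x\<x,w^t\>/n\approx\sqrt\lambda\,\tau_{t+1}x$, by
Eq.~\eqref{eq:moments}. Altogether,
\begin{align}
  \xi^{t+1}\approx Aw^t-\beta_tw^{t-1}. \label{eq:ideal}
\end{align}

Now $x^0=\xi^0=0$. Suppose $x^s\approx\xi^s$ for all $s\le t$. Since
$f_s$ and $f_t'$ are Lipschitz, $\hx^s\approx w^s$ and
$\sb_t\to\beta_t$. As $\norm{A}_{\rm op}=O(1)$, Eq.~\eqref{eq:ideal}
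gives $x^{t+1}\approx\xi^{t+1}$. So $\hx^t\approx w^t$ for every $t$. By
Eq.~\eqref{eq:moments},
\begin{align*}
  \MSEAMP(\lambda,t)
  &=\frac{\norm{x}^4-2\<x,\hx^t\>^2+\norm{\hx^t}^4}{n^2}
\end{align*}
tends almost surely to $\eps^2-\tau_{t+1}^2$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:post}}\label{sec:post}

We need the $L^1$ Gaussian Poincar\'e inequality of Maurey and Pisier
\cite{Pis}, and recall its proof.

\begin{lemma}\label{lem:poincare}
Let $\gamma=\normal(c,I_k)$, and let the probability measure $\nu$ have
a $C^1$ density $\rho$ with respect to $\gamma$. Then
\begin{align*}
  {\rm TV}(\nu,\gamma)=\frac12\int|\rho-1|\,\d\gamma
  \le\int\norm{\nabla\rho}\,\d\gamma .
\end{align*}
\end{lemma}

\begin{proof}
Assume $c=0$. For independent $G,G'\sim\gamma$, put
$G_\theta=G\sin\theta+G'\cos\theta$. Then $G_\theta$ and its derivative
$\dot G_\theta$ are independent with law $\gamma$, so
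\begin{align*}
  \E|\rho(G)-1|&\le\E|\rho(G)-\rho(G')|\\
  &\le\int_0^{\pi/2}\E|\<\nabla\rho(G_\theta),\dot G_\theta\>|\,\d\theta\\
  &\le\frac\pi2\,\E\norm{\nabla\rho(G)}. \qedhere
\end{align*}
\end{proof}

Put $a=\sqrt{\lambda/n}$. Extend $x$ and $Z$ to all indices $i,j\ge1$,
and let $Y_{ij}=ax_ix_j+Z_{ij}$ with this same $a$. Let $\cF_k$ be
generated by $(Y_{ij})_{i,j\le k}$, and define for $k\ge2$
\begin{align*}
  r_k&=\E\big\{\E\{x_1x_2|\cF_k\}^2\big\},\\
  \delta_k&=\E\big\{(\E\{x_1|\cF_k\}-\E\{x_1|\cF_{k-1}\})^2\big\}.
\end{align*}
By symmetry, $\Mmmse(\lambda,n)=\eps^2-r_n+O(1/n)$.

Martingale increments are orthogonal, so $r_k$ is nondecreasing and
$\sum_k\delta_k\le1$. Each of the intervals $(n-\sqrt n,n]$ and
$[n,n+\sqrt n)$ therefore contains an integer $k$ with
$\delta_k\le1/\sqrt n$. The two corresponding values of $r_k$ enclose
$r_n$. It thus suffices to prove that $r_k\to\tau_*^2$ along any
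sequence $k=k(n)$ with $k/n\to1$ and $\delta_k\to0$.

Fix such a sequence, and now let $x=(x_1,\dots,x_k)$. Write $\cF=\cF_k$,
$\cF'=\cF_{k-1}$ and
\begin{align*}
  m&=\E\{x|\cF\}, & Q&=\norm{m}^2/k,\\
  m'&=\E\{x|\cF'\}, & Q'&=\norm{m'}^2/k .
\end{align*}
Let $p=m_k=\P(x_k=1|\cF)$. The coordinates of $m$ are exchangeable.
Also $\E\norm{m-m'}^2\le k\delta_k+1=o(k)$, and so
\begin{align}
  \E|Q-Q'|\le\frac{2}{\sqrt k}\,\E\norm{m-m'}\to0. \label{eq:QQ}
\end{align}
One passes from $\cF'$ to $\cF$ by observing the last row,
\begin{align*}
  v=(Y_{1k},\dots,Y_{kk})=a\,x_k\,x+z,\qquad z\sim\normal(0,I_k).
\end{align*}
The pair $(x_k,z)$ is independent of $\cF'$ and $x_1,\dots,x_{k-1}$
taken together.

\emph{Step 1: the increment caused by the last row.}
On the event $x_k=0$ we have $v=z$. By the independence just noted,
$\E\{(1-x_k)(x_i-m_i')|\cF\}=0$ for $i<k$. In terms of the vector
$\Delta=\E\{x_k(x-m')|\cF\}$, this says that
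\begin{align}
  \Delta_i=m_i-m_i'\qquad(i<k). \label{eq:key}
\end{align}
Since $|\Delta_k|\le1$, we get $\E\norm{\Delta}^2=o(k)$. We also get
\begin{align*}
  \E\{x_1x_k|\cF\}=p\,m_1'+\Delta_1=m_1m_k+(1-p)(m_1-m_1').
\end{align*}
The last term has second moment at most $\delta_k$. By exchangeability,
\begin{align}
  r_k=\E\{m_1^2m_k^2\}+o(1)=\E\{Q^2\}+o(1). \label{eq:rk}
\end{align}

\emph{Step 2: the last row is a scalar channel.}
Condition on $\cF'$. Given $x_k=0$, the row $v$ has law
$\normal(0,I_k)$. Given $x_k=1$, its law $\nu$ is a finite mixture of
Gaussians. The density of $\nu$ with respect to $\gamma=\normal(am',I_k)$
is
\begin{align*}
  \rho(v)=\sum_{s\in\{0,1\}^k}\pi(s)\,
  e^{a\<s-m',v\>-\frac{a^2}2(\norm{s}^2-\norm{m'}^2)},
\end{align*}
where $\pi(s)=\P(x=s|\cF',x_k=1)$. By Bayes' formula, the terms of this
sum are proportional to $\P(x=s|\cF,x_k=1)$. Hence
\begin{align*}
  \nabla\rho=a\rho\,\E\{x-m'|\cF,x_k=1\}=a\rho\,\Delta/p .
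\end{align*}
Lemma~\ref{lem:poincare} and $\E\{x_k|\cF\}=p$ now give
\begin{align*}
  \eps\,{\rm TV}(\nu,\gamma)
  \le a\,\E\{x_k\norm{\Delta}/p\,|\,\cF'\}
  =a\,\E\{\norm{\Delta}\,|\,\cF'\}.
\end{align*}

Replacing $\nu$ by $\gamma$ changes the mean squared error of any
$[0,1]$-valued estimator of $x_k$ by at most
$\eps\,{\rm TV}(\nu,\gamma)$. The same is then true of the minimum
error. With $\nu$, the minimum is $\eps-\E\{p^2|\cF'\}$. With $\gamma$,
the observation is $ax_km'+z$. Its component along $m'$ is sufficient,
so the minimum is $\eps-S(a^2\norm{m'}^2)$. Therefore
\begin{align}
  \E\big|\E\{p^2|\cF'\}-S(\lambda Q'k/n)\big|
  \le a\,\E\norm{\Delta}\to0 . \label{eq:scalar}
\end{align}

\emph{Step 3: the fixed point equation.}
Let $\phi(q)=q-S(\lambda q)$. Exchangeability gives
$\E\{Q\,\phi(Q)\}=\E\{p^2\phi(Q)\}$. Since $S$ is uniformly continuous on
bounded intervals, Eqs.~\eqref{eq:QQ} and \eqref{eq:scalar} turn this
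into
\begin{align*}
  \E\{Q'\phi(Q')\}&=\E\{p^2\phi(Q')\}+o(1)\\
  &=\E\{S(\lambda Q')\phi(Q')\}+o(1).
\end{align*}
In other words, $\E\{\phi(Q')^2\}\to0$. The continuous function $\phi$
vanishes on $[0,1]$ only at $\tau_*$. So $Q'$, and with it $Q$,
converges to $\tau_*$ in probability. By Eq.~\eqref{eq:rk},
$r_k\to\tau_*^2$. \hfill\qedsymbol

\appendix[Existence of the limit for small $\eps$]

For every $\eps$, the limit of $\Mmmse(\lambda,n)$ exists for all
$\lambda$ outside a countable set. This is known \cite{LM}. We include a
proof by the method of Guerra and Toninelli \cite{GT}.

Let $J_n(\lambda)=I(x;Y_\lambda)$. Split the indices into two blocks of
sizes $n_1,n_2$. Move the signal-to-noise ratio of each entry linearly
in unit time, from $\lambda/n$ to $\lambda/n_b$ inside block $b$ and to
$0$ between the blocks. The derivative of the mutual information in the
signal-to-noise ratio of one entry is half the MMSE of that entry
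\cite{GSV}. The derivative along the path is therefore
\begin{align*}
  O(\lambda)-\frac\lambda4\,\E\Big\{\frac{K_1^2}{n_1}+\frac{K_2^2}{n_2}
  -\frac{(K_1+K_2)^2}{n}\Big\},
\end{align*}
where $K_b$ is the inner product, over block $b$, of two independent
samples from the posterior. The expression in braces is nonnegative by
Cauchy--Schwarz. So $J_{n_1}+J_{n_2}\le J_n+C\lambda$, and $J_n/n$
converges by Fekete's lemma.

Each $J_n$ is concave in $\lambda$. Hence $J_n'/n$ converges wherever
the limit of $J_n/n$ is differentiable, which excludes only countably
many $\lambda$. Finally, $4J_n'(\lambda)/n=\Mmmse(\lambda,n)+O(1/n)$.
\hfill\qedsymbol

\end{document}
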